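\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{define}[thm]{Definition}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\len}{\mathrm{length}}

\begin{document}
\title[Faith's conjecture and algebraic division algebras]{Faith's conjecture for local algebras with central algebraic residue division algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Faith conjectured that a semiprimary right self-injective ring is quasi-Frobenius.
For an algebra $R$ over a field, this is known when $R/J(R)$ has countable dimension.
We prove two results which need no bound on this dimension.
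The first says that if $R/J(R)$ is algebraic, then the length of a counterexample is either countable or a singular cardinal of a special kind.
The second derives a chain condition on tensor products of the residue division algebras of a counterexample.
Together they prove the conjecture for all local algebras whose residue division algebra is central and algebraic.
We also obtain a result for existentially closed residue division algebras.
The conjecture in its full generality is not settled here.
\end{abstract}

\maketitle

\section{Main results}
A ring is quasi-Frobenius if it is right artinian and right self-injective.
In 1966, Osofsky \cite{Os} showed that the chain condition can be weakened to perfectness when the ring is self-injective on both sides.
Faith \cite{F} conjectured that one side is enough.
His conjecture is open even for local rings whose radical has cube zero, and it has been studied by many authors (e.g. \cite{ANY,CH,Ko,NY2}, and recently \cite{GSPK,PD}).
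We consider it for algebras over a field $K$, and begin by fixing the terminology.

\begin{define}
An algebra $R$ with Jacobson radical $J$ is called \emph{semiprimary} if $J$ is nilpotent and
\[
R/J \simeq \mathrm{M}_{n_1}(D_1) \times \cdots \times \mathrm{M}_{n_m}(D_m)
\]
for some division algebras $D_1,\dots,D_m$.
\begin{enumerate}
\item We call $D_1,\dots,D_m$ the \emph{residue division algebras} of $R$.
\item We denote by $\len(R)$ the cardinal number of summands in a decomposition of $\bigoplus_{r \geq 0} J^r/J^{r+1}$ into simple right $R$-modules.
\end{enumerate}
\end{define}

Thus the conjecture predicts that $\len(R)$ is finite if $R$ is semiprimary and right self-injective.
Note that $\len(R) \leq \aleph_0$ holds if and only if $J$ is countably generated as a right ideal.

Lawrence \cite{L} proved the conjecture for algebras of countable dimension.
Koike \cite{Ko} proved it when $R/J$ is finite dimensional, and Iovanov \cite{I} extended this to the case where $R/J$ has countable dimension.
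Nicholson and Yousif \cite{NY1} proved it when the second socle is countably generated as a \emph{left} ideal.
On the other hand, Ara, Nicholson and Yousif \cite{ANY} and Koike \cite{Ko} related the conjecture to a problem on bimodules over division rings.
The difficulty lies in very large division rings, over which the left and right dimensions of a bimodule can be unrelated.
Our purpose is to treat residue division algebras of arbitrary dimension.

The first main result restricts the length of a counterexample.
For an uncountable cardinal $\kappa$, let $u(\kappa)$ be the least cardinality of a family of countable subsets of $\kappa$ such that each countable subset of $\kappa$ is contained in a member of the family.
Clearly $u(\kappa) \leq \kappa^{\aleph_0} \leq 2^{\kappa}$.

\begin{thm}\label{thm_length}
Let $R$ be a semiprimary right self-injective algebra whose residue division algebras are algebraic over $K$.
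If $\kappa=\len(R)$ is uncountable, then $\kappa$ is singular and $u(\kappa)=2^{\kappa}$.
\end{thm}

We prove this in Section 3 by a diagonal argument.

The second main result deals with the lengths which Theorem \ref{thm_length} leaves open.
A division algebra is called \emph{central} if its center is $K$.

\begin{thm}\label{thm_ann}
Let $R$ be a semiprimary right self-injective algebra whose residue division algebras $D_1,\dots,D_m$ are central.
Assume that one of the following holds.
\begin{itemize}
\item[(a)] Every $D_i$ is algebraic over $K$.
\item[(b)] $J$ is countably generated as a right ideal.
\end{itemize}
If $R$ is not quasi-Frobenius, then $D_i \otimes_K D_j^{\op}$ satisfies the ascending chain condition on left annihilators for some $i$ and $j$.
\end{thm}

The proof is given in Section 4.
In Section 5 we show that this chain condition fails as soon as $D_i$ and $D_j$ contain a common infinite algebraic extension of $K$.
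This gives the following two applications.

\begin{cor}\label{cor_alg}
Let $R$ be a local semiprimary right self-injective algebra.
If $R/J$ is central and algebraic over $K$, then $R$ is quasi-Frobenius.
\end{cor}

Here nothing is assumed about the dimension of $R/J$ or the number of generators of $J$.
Nor do we assume that $R/J$ is locally finite dimensional.
According to the recent preprint \cite{OA} on the Kurosh problem, this does not follow from algebraicity.

The next application concerns division algebras which are far from algebraic.
We recall the definition in Section 5.

\begin{cor}\label{cor_ec}
Assume that $K$ is neither algebraically closed nor real closed.
Let $R$ be a semiprimary right self-injective algebra whose residue division algebras are existentially closed.
If $J$ is countably generated as a right ideal, then $R$ is quasi-Frobenius.
\end{cor}

These results fall short of the whole conjecture.
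For example, Theorem \ref{thm_ann} gives no information when one of the algebras $D_i \otimes_K D_j^{\op}$ is a domain.

In what follows, algebras are associative $K$-algebras with identity, of any dimension, and $K$ acts centrally on all bimodules.
The symbol $\dim$ always means the dimension as a \emph{right} vector space, and $\langle Z \rangle$ is the right subspace spanned by a subset $Z$.
All proofs are in ZFC.

\bigskip

\section{Layers of self-injective semiprimary algebras}
In this section, we pass from a counterexample to a family of bimodules over division algebras which is closed under taking duals.
This point of view comes from \cite{ANY,Ko}, and the use of cardinalities goes back to \cite{Os}.
We prove what we need.

Let $D$ and $E$ be division algebras and $V$ an $(E,D)$-bimodule.
Then
\[
V^*:=\Hom_D(V,D)
\]
is a $(D,E)$-bimodule by $(dxy)(v)=d\,x(yv)$.
Thus $\dim V$ is taken over $D$, while $\dim V^*$ is taken over $E$.

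\begin{lemma}\label{lem_acc}
If $\dim V^* < |E|$, then $V$ satisfies the ascending chain condition on sub-bimodules.
\end{lemma}
\begin{proof}
Assume that $V_0 \subsetneq V_1 \subsetneq \cdots$ are sub-bimodules with union $V'$.
Then $V'^*$ is a factor of $V^*$, and it is the inverse limit of the $V_n^*$.
The maps $V_{n+1}^* \to V_n^*$ are split epimorphisms of right $E$-spaces with non-zero kernels.
Hence $V'^*$ contains $E^{\mathbb{N}}$ as a right subspace.
By the Erd\H{o}s--Kaplansky theorem \cite[Chapter IX]{J}, we have $\dim E^{\mathbb{N}}=|E|^{\aleph_0} \geq |E|$, a contradiction.
\end{proof}

For the rest of this section, let $R$ be a semiprimary right self-injective algebra which is not quasi-Frobenius.
Then
\[
\kappa:=\len(R)
\]
is infinite.
Some ring-indecomposable factor of $R$ has length $\kappa$, and so does its basic algebra.
Replacing $R$ by this algebra preserves the hypotheses of Theorems \ref{thm_length} and \ref{thm_ann}.
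So we assume that $R$ is basic and ring-indecomposable.

Let $e_1,\dots,e_m$ be a complete set of orthogonal primitive idempotents, and $\mathfrak{m}_1,\dots,\mathfrak{m}_m$ the corresponding maximal ideals, so that $D_i=R/\mathfrak{m}_i$.

\begin{define}
A \emph{layer} of $R$ is a $(D_i,D_j)$-bimodule of the form $I/I'$, where $I' \subsetneq I$ are ideals of $R$ with $\mathfrak{m}_iI+I\mathfrak{m}_j \subset I'$.
Two bimodules are called \emph{equivalent} if they become isomorphic after the scalars on each side are identified by $K$-algebra isomorphisms.
\end{define}

Intersecting a right ideal with the powers of $J$, we see that it is generated by at most $\kappa$ elements.
Therefore every layer $V$ satisfies
\begin{equation}\label{bound}
\dim V \leq \kappa .
\end{equation}
Moreover, $J^r/J^{r+1}$ is the direct sum of the bimodules $e_i(J^r/J^{r+1})e_j$, each of which is zero or a layer.
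Hence $R$ has a finite chain of ideals whose factors are layers, and one of these layers has dimension $\kappa$.

We write $l(I)$ for the left annihilator of an ideal $I$.

\begin{lemma}\label{lem_dual}
If $V=I/I'$ is a layer, then $l(I')/l(I)$ is a layer equivalent to $V^*$.
\end{lemma}
\begin{proof}
Since $R_R$ is injective, left multiplication gives an isomorphism of $R$-bimodules
\[
l(I')/l(I) \simeq \Hom_R(V,R).
\]
The modules $e_1R,\dots,e_mR$ are pairwise non-isomorphic indecomposable injective modules with non-zero socles.
So their socles are simple and pairwise non-isomorphic.
Thus for each $j$ there is exactly one minimal right ideal $S_j$ isomorphic to $R/\mathfrak{m}_j$, and it is an ideal.
By injectivity, left multiplication $R \to \End_R(S_j) \simeq D_j$ is surjective.
It identifies some $D_{j'}$ with $D_j$, and then $S_j \simeq D_j$ as bimodules.
If $V$ is a $(D_i,D_j)$-bimodule, then $\Hom_R(V,R)=\Hom_{D_j}(V,S_j)$, which is equivalent to $V^* \neq 0$.
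\end{proof}

In particular, \eqref{bound} holds for all iterated duals of a layer.

\begin{lemma}\label{lem_card}
We have $|D_i| \geq 2^{\kappa}$ for every $i$.
\end{lemma}
\begin{proof}
Take a layer $V$ of dimension $\kappa$, say a $(D_i,D_j)$-bimodule.
Since $\dim V^* \leq \kappa$, we have
\[
2^{\kappa} \leq |D_j|^{\kappa}=|V^*| \leq \max\{\kappa,|D_i|\}.
\]
So the assertion holds for this $i$.

Next assume that $e_pRe_q \neq 0$.
Then some layer $W$ is a $(D_p,D_q)$-bimodule, and
\[
|D_p| \leq |W| \leq \max\{\kappa,|D_q|\}, \qquad |D_q| \leq |W^*| \leq \max\{\kappa,|D_p|\}.
\]
Hence the assertion holds for $p$ if and only if it holds for $q$.
Since $R$ is ring-indecomposable, it holds for all indices.
\end{proof}

We call a layer \emph{simple} if it is simple as a bimodule.

\begin{prop}\label{prop_layer}
The following hold.
\begin{enumerate}
\item $R$ has finite length as an $R$-bimodule.
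\item The dual of a simple layer is equivalent to a simple layer.
\item Every simple layer is equivalent to the dual of a simple layer.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By Lemmas \ref{lem_acc}, \ref{lem_dual} and \ref{lem_card}, every layer satisfies the ascending chain condition on sub-bimodules.
A strictly descending chain in a layer $V$ gives a strictly ascending chain of annihilators in $V^*$.
So every layer has finite length, and hence so does $R$.

(2)(3) Let $0=I_0 \subset I_1 \subset \cdots \subset I_h=R$ be a composition series of the bimodule $R$.
Since $J$ is nilpotent, its factors are layers.
By the Jordan--H\"older theorem, every simple layer is isomorphic to one of them.
By Lemma \ref{lem_dual},
\[
R=l(I_0) \supsetneq l(I_1) \supsetneq \cdots \supsetneq l(I_h)=0
\]
is a chain of ideals whose factors are equivalent to the duals of the $I_r/I_{r-1}$.
It has length $h$, so it is again a composition series.
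This proves both assertions.
\end{proof}

\bigskip

\section{Proof of Theorem \ref{thm_length}}
In this section, we first prove a statement on bimodules of uncountable dimension, and then apply it to a layer.
The point is that if $V^*$ has small dimension, then each functional obeys one of a small number of rules which predict one of its values from earlier ones.

We use the following theorem of Shelah.
Recall that a family of countable subsets of $\mu$ is \emph{stationary} if it meets every closed unbounded family of countable subsets of $\mu$.

\begin{prop}[\cite{Sh}]\label{prop_shelah}
For any uncountable cardinal $\mu$, there exists a stationary family of countable subsets of $\mu$ which has cardinality $u(\mu)$.
\end{prop}

\begin{prop}\label{prop_predict}
Let $D$ and $E$ be division algebras with $E$ algebraic over $K$.
Let $V$ be an $(E,D)$-bimodule such that $\mu=\dim V$ is uncountable.
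If $\mu<|D|$ and $\dim V^*<|D|$, then $\mu$ is singular and $u(\mu) \geq |D|$.
\end{prop}
\begin{proof}
We assume that $\mu$ is regular or $u(\mu)<|D|$, and derive a contradiction in three steps.

(i) We choose a family of subspaces of $V$.
If $\mu$ is regular, put $\theta=\mu$ and let $\mathcal{S}$ be the set of ordinals less than $\mu$.
Otherwise put $\theta=\omega_1$, take a family as in Proposition \ref{prop_shelah}, and let $\mathcal{S}$ consist of its members $A$ such that $A \cap \omega_1$ is an ordinal.
This family is still stationary.
In both cases $|\mathcal{S}|<|D|$, and
\[
\delta(A):=A \cap \theta
\]
is an ordinal less than $\theta$ for each $A \in \mathcal{S}$.

Fix a basis $\{v_{\alpha}\}_{\alpha<\mu}$ of $V$.
For $A \in \mathcal{S}$ we put
\[
V_A:=\langle v_{\alpha} \mid \alpha \in A \rangle, \qquad E_A:=\{ y \in E \mid yV_A \subset V_A \}.
\]
Then $E_A$ is a subalgebra of $E$.
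Since $E$ is algebraic, $E_A$ is a division algebra.

Each $yv_{\alpha}$ involves only finitely many basis vectors.
Hence, for a finite subset $H$ of $E$, the condition $H \subset E_A$ defines a closed unbounded family of ordinals in the first case, and of countable sets in the second.
So there is a sequence in $\mathcal{S}$ with
\begin{equation}\label{chain}
A_0 \subset A_1 \subset \cdots, \qquad H \subset E_{A_i}, \qquad \delta(A_i) \in A_{i+1} \qquad (i \geq 0).
\end{equation}

(ii) Fix a basis $\mathcal{B}$ of $V^*$.
Consider a finite subset $B$ of $\mathcal{B}$ together with a finite chain $A_0 \subset \cdots \subset A_{j+1}$ in $\mathcal{S}$ such that $\delta(A_j) \in A_{j+1}$.
We associate with these data the additive subgroup
\[
Y:=\sum_{b \in B} b\,(E_{A_0} \cap \cdots \cap E_{A_{j+1}})
\]
of $V^*$.
We call the data a \emph{rule} if every element of $Y$ which vanishes on $V_{A_j}$ also vanishes on $V_{A_{j+1}}$.
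There are fewer than $|D|$ rules.

We claim that every $x \in V^*$ belongs to the group $Y$ of some rule.
Write $x=\sum_{b \in B}by_b$ with $y_b \in E$, and take a sequence \eqref{chain} for $H=\{y_b\}_{b \in B}$.
Put $F_n:=E_{A_0} \cap \cdots \cap E_{A_n}$.
For $i \leq n$, the group $\Hom_D(V_{A_i},D)$ is a right $F_n$-space.
Let $\rho(i,n)$ be the dimension of the $F_n$-subspace spanned by the restrictions of the elements of $B$.

Restriction is $F_n$-linear, so $\rho(i,n) \leq \rho(i+1,n)$ for $i<n$.
Elements independent over $F_n$ are independent over $F_{n+1}$, so $\rho(i,n) \leq \rho(i,n+1)$.
Therefore
\[
\rho(0,1) \leq \rho(1,1) \leq \rho(1,2) \leq \rho(2,2) \leq \cdots \leq |B|.
\]
It follows that $\rho(j,j+1)=\rho(j+1,j+1)$ for some $j$.
This means that the restriction map $Y|_{V_{A_{j+1}}} \to Y|_{V_{A_j}}$ is injective for $Y=\sum_{b \in B}bF_{j+1}$.
So $(B;A_0,\dots,A_{j+1})$ is a rule, and $x \in Y$.

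(iii) We construct $x \in V^*$ which contradicts (ii).
Put $x(v_{\alpha})=0$ for $\theta \leq \alpha<\mu$, and define $x(v_{\delta})$ for $\delta<\theta$ by transfinite induction.

Consider a rule with $\delta(A_j)=\delta$.
Since $A_j \cap \theta=\delta$, the restriction of $x$ to $V_{A_j}$ has already been defined.
Any two elements of $Y$ which have this restriction agree on $V_{A_{j+1}}$, and so they take the same value at $v_{\delta}$.
Thus each such rule specifies at most one element of $D$.
As there are fewer than $|D|$ rules, we can choose $x(v_{\delta})$ different from all the specified elements.

The resulting functional $x$ belongs to the group $Y$ of no rule.
\end{proof}

We are ready to prove Theorem \ref{thm_length}.

\begin{proof}
We may assume that $R$ is as in Section 2.
Take a layer $V$ of dimension $\kappa$, say a $(D_i,D_j)$-bimodule.
By \eqref{bound} and Lemmas \ref{lem_dual} and \ref{lem_card}, we have $\dim V^* \leq \kappa<2^{\kappa} \leq |D_j|$.
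By Proposition \ref{prop_predict}, $\kappa$ is singular and $2^{\kappa} \geq u(\kappa) \geq |D_j| \geq 2^{\kappa}$.
\end{proof}

\bigskip

\section{Proof of Theorem \ref{thm_ann}}
In this section, we use an infinite chain of annihilators to construct an infinite sum of functionals which cannot be expressed by a given basis.
The construction is modelled on Chase's argument on direct products and direct sums \cite{Ch}.
It works for the following cardinals, which include all those not excluded in Section 3.

\begin{define}
An infinite cardinal $\mu$ is called \emph{elusive} if $\mu=\aleph_0$, or $\mu$ is uncountable and $u(\mu)>\mu$.
\end{define}

\begin{lemma}\label{lem_escape}
Let $\mu$ be elusive, and let $S_{\xi,n}$ $(\xi<\mu,\ n \geq 0)$ be finite subsets of $\mu$.
Then there exist $\alpha_0,\alpha_1,\ldots<\mu$ such that for each $\xi$ we have $\alpha_n \notin S_{\xi,n}$ for all sufficiently large $n$.
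\end{lemma}
\begin{proof}
If $\mu=\aleph_0$, choose $\alpha_n$ outside $S_{0,n} \cup \cdots \cup S_{n,n}$.

Assume that $u(\mu)>\mu$, and fix bijections $c_n:\mu^{n+1} \to \mu$.
Let $B_{\xi}$ be the set of all entries of the tuples in $\bigcup_n c_n^{-1}(S_{\xi,n})$.
Each $B_{\xi}$ is countable.
So there is a countable subset $\{\beta_0,\beta_1,\dots\}$ of $\mu$ which is contained in no $B_{\xi}$.
Put $\alpha_n:=c_n(\beta_0,\dots,\beta_n)$.
If $\beta_r \notin B_{\xi}$, then $\alpha_n \notin S_{\xi,n}$ for all $n \geq r$.
\end{proof}

Let $W$ be an $(E,D)$-bimodule.
Then $W^*$ is a left module over
\[
\Lambda:=D \otimes_K E^{\op}
\]
by $(d \otimes y)x=dxy$.
If $a=\sum_{i=1}^{r}d_i \otimes y_i$ and $Z$ is a right subspace of $W^*$, then $aZ \subset \sum_i d_iZ$.
Hence
\begin{equation}\label{growth}
\dim \langle aZ \rangle \leq r \cdot \dim Z.
\end{equation}

We call a family $\{x_{\alpha}\}$ in $W^*$ \emph{point-finite} if for each $w \in W$ only finitely many of the $x_{\alpha}(w)$ are non-zero.
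It is enough to check this on a basis of $W$.
In this case $\sum_{\alpha}x_{\alpha}$ is an element of $W^*$, and $a\sum_{\alpha}x_{\alpha}=\sum_{\alpha}ax_{\alpha}$ holds for every $a \in \Lambda$.

\begin{prop}\label{prop_sum}
Assume that $\Lambda$ is simple and that $\mu=\dim W$ and $\lambda=\dim W^*$ are elusive.
Assume moreover that there is a point-finite family $\{f_{\alpha}\}_{\alpha<\mu}$ in $W^*$ such that $\dim \langle Df_{\alpha} \rangle=\lambda$ for every $\alpha$.
Then $\Lambda$ satisfies the ascending chain condition on left annihilators.
\end{prop}
\begin{proof}
Suppose that $L_0 \subsetneq L_1 \subsetneq \cdots$ are left annihilators in $\Lambda$.
Choose $t_n \in L_{n+1} \setminus L_n$, and then $s_n \in \Lambda$ with $L_ns_n=0$ and $t_ns_n \neq 0$.
We have
\begin{equation}\label{triangle}
t_ns_p=0 \qquad (n<p).
\end{equation}
Since $\Lambda$ is simple, we can write $1=\sum_i a_{ni}t_ns_nb_{ni}$, where the sum is finite.

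First we arrange for convergence.
Take a finite subset $H_n$ of $E$ such that every $s_nb_{ni}$ lies in $\sum_{y \in H_n}D \otimes y$.
For each vector $w$ in a fixed basis of $W$, the set
\[
\{ \alpha<\mu \mid f_{\alpha}(yw) \neq 0 \text{ for some } y \in H_n \}
\]
is finite.
Let $\alpha_0,\alpha_1,\dots$ be given by Lemma \ref{lem_escape} for these sets, and put
\[
G_n:=\bigcup_i s_nb_{ni}(Df_{\alpha_n}) \subset s_nW^*.
\]
For each basis vector $w$, all elements of $G_n$ vanish at $w$ when $n$ is large.
Thus every sequence $\{x_n\}$ with $x_n \in G_n$ is point-finite.

Next we observe that $Df_{\alpha_n} \subset \sum_i a_{ni}\langle t_nG_n \rangle$.
By \eqref{growth}, this implies $\dim \langle t_nG_n \rangle=\lambda$.
So for each $n$ we can choose $x_{n,\beta} \in G_n$ $(\beta<\lambda)$ such that the elements $t_nx_{n,\beta}$ $(\beta<\lambda)$ are linearly independent.

Fix a basis of $W^*$, and let $Z$ run over the subspaces spanned by its finite subsets.
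There are $\lambda$ such subspaces, and their union is $W^*$.
By induction on $n$, we define $S_{Z,n}$ to be the set of all $\beta<\lambda$ such that
\[
t_nx_{n,\beta} \in \langle t_nZ \rangle + \langle\, t_nx_{p,\gamma} \mid p<n,\ \gamma \in S_{Z,p} \,\rangle .
\]
The right hand side is finite dimensional by \eqref{growth} and induction.
Hence $S_{Z,n}$ is finite.
Let $\beta_0,\beta_1,\dots$ be given by Lemma \ref{lem_escape} for the sets $S_{Z,n}$, and put
\[
x:=\sum_{n \geq 0}x_{n,\beta_n} \in W^*.
\]
Then $x$ belongs to some $Z$.
By \eqref{triangle}, we have
\[
t_nx_{n,\beta_n}=t_nx-\sum_{p<n}t_nx_{p,\beta_p}.
\]
It follows by induction that $\beta_n \in S_{Z,n}$ for every $n$.
This contradicts the choice of the $\beta_n$.
\end{proof}

Proposition \ref{prop_sum} requires both $W$ and $W^*$ to have infinite dimension.
When no layer has this property, we use a tensor product instead.

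\begin{lemma}\label{lem_tensor}
Let $U$ be a $(D,E)$-bimodule, and put $V:=U^*$ and $\mu:=\dim V$.
Assume the following.
\begin{itemize}
\item[(i)] $\mu$ is $\aleph_0$ or a singular cardinal.
\item[(ii)] $\dim U$ and $\dim V^*$ are finite, and $\dim V^{**}<|D|$ with $D$ infinite.
\end{itemize}
Then the $(D,D)$-bimodule $W:=U \otimes_E V$ satisfies $\dim W=\dim W^*=\mu$.
Moreover, $W^*$ contains a point-finite family $\{f_{\alpha}\}_{\alpha<\mu}$ with $\dim \langle Df_{\alpha} \rangle=\mu$ for every $\alpha$.
\end{lemma}
\begin{proof}
Since $\dim U$ is finite, we have isomorphisms of bimodules
\[
W^* \simeq \Hom_E(U,V^*) \simeq V^* \otimes_E V,
\]
under which $x \otimes v$ is the functional $u \otimes v' \mapsto x(v(u)v')$.
Hence $\dim W=\dim W^*=\mu$.
Since $\dim V^*$ is finite, we also have
\[
W^{**} \simeq \Hom_E(V^*,V^*) \simeq V^* \otimes_E V^{**},
\]
and so $\dim W^{**}<|D|$.
By Lemma \ref{lem_acc}, there is a sub-bimodule $N$ of $W^*$ which is maximal among those of dimension less than $\mu$.
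It contains all such sub-bimodules.
Thus $\dim \langle Df \rangle=\mu$ for every $f \in W^* \setminus N$.
Put $\nu:=\dim N$.

Let $\{v_{\alpha}\}_{\alpha<\mu}$ be a basis of $V$, and $\{v_{\alpha}^*\}_{\alpha<\mu}$ the coordinate functionals.
For each $\beta<\mu$, the family $\{v_{\alpha}^* \otimes v_{\beta}\}_{\alpha<\mu}$ is point-finite.
So it is enough to show that one of the sets
\[
I_{\beta}:=\{ \alpha<\mu \mid v_{\alpha}^* \otimes v_{\beta} \notin N \}
\]
has cardinality $\mu$.
For a fixed $\alpha$, the elements $v_{\alpha}^* \otimes v_{\beta}$ $(\beta<\mu)$ are linearly independent, so at most $\nu$ of them lie in $N$.
Therefore
\begin{equation}\label{cover}
\mu=\bigcup_{\beta \in C}I_{\beta} \qquad \text{for every } C \subset \mu \text{ with } |C|>\nu .
\end{equation}

If $\mu=\aleph_0$, we take $C$ finite and the assertion follows.
Let $\mu$ be singular, and suppose that $|I_{\beta}|<\mu$ for all $\beta$.
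Take a regular cardinal $\theta$ with $\max\{\nu,\mathrm{cf}\,\mu\}<\theta<\mu$.
Since $\theta>\mathrm{cf}\,\mu$, there are a cardinal $\mu'<\mu$ and a subset $C$ of $\theta$ of cardinality $\theta$ such that $|I_{\beta}| \leq \mu'$ for all $\beta \in C$.
Then \eqref{cover} gives $\mu \leq \theta \cdot \mu'<\mu$, a contradiction.
\end{proof}

We now turn to Theorem \ref{thm_ann}.

\begin{proof}
We may assume that $R$ is as in Section 2.
Every $D_i \otimes_K D_j^{\op}$ is simple, since $D_i$ is central.

Let $\mu$ be the dimension of a layer, and assume that it is infinite.
In case (b), we have $\mu=\aleph_0$ by \eqref{bound}.
In case (a), either $\mu=\aleph_0$, or Proposition \ref{prop_predict} and Lemma \ref{lem_card} show that $\mu$ is singular and $u(\mu) \geq 2^{\kappa}>\mu$.
So in both cases $\mu$ is elusive, and it is countable or singular.

By Proposition \ref{prop_layer} (1), there is a simple layer $V$ of infinite dimension.
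By Proposition \ref{prop_layer} (2) and (3), $V^*$ is equivalent to a simple layer, and $V \simeq U^*$ for a bimodule $U$ which is equivalent to a simple layer.

If $\dim U$ is infinite, put $W:=U$.
Otherwise, if $\dim V^*$ is infinite, put $W:=V$.
In these two cases $\dim W$ and $\dim W^*$ are elusive, and $W^*$ is a simple bimodule.
The coordinate functionals of a basis of $W$ form a point-finite family, and each of them generates the bimodule $W^*$.
Hence Proposition \ref{prop_sum} gives the assertion.

It remains to consider the case where $\dim U$ and $\dim V^*$ are finite.
Since $\dim V^{**} \leq \kappa$, Lemma \ref{lem_card} shows that the assumptions of Lemma \ref{lem_tensor} are satisfied.
So Proposition \ref{prop_sum} applies to the bimodule $W$ of that lemma, and the assertion holds with $i=j$.
\end{proof}

\bigskip

\section{Algebraic and existentially closed division algebras}
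We first give a condition under which the chain condition in Theorem \ref{thm_ann} fails.
Then we deduce Corollaries \ref{cor_alg} and \ref{cor_ec}, and close with examples.

\begin{lemma}\label{lem_field}
Let $L$ be an infinite algebraic field extension of $K$ which embeds in division algebras $D$ and $E$.
Then $D \otimes_K E^{\op}$ does not satisfy the ascending chain condition on left annihilators.
\end{lemma}
\begin{proof}
We regard $L \otimes_K L$ as a subalgebra of $D \otimes_K E^{\op}$.
Take finite extensions $F_0 \subsetneq F_1 \subsetneq \cdots$ of $K$ in $L$, and $a_n \in F_{n+1} \setminus F_n$.
Put
\[
t_n:=a_n \otimes 1-1 \otimes a_n .
\]
The kernel of the multiplication $F_n \otimes_K F_n \to F_n$ is a maximal ideal of a finite dimensional commutative algebra.
So it annihilates some non-zero $s_n \in F_n \otimes_K F_n$.
Then $t_ns_p=0$ for $n<p$.
On the other hand, $a_n \otimes 1$ and $1 \otimes a_n$ belong to a basis of $F_{n+1} \otimes_K F_{n+1}$ over $F_n \otimes_K F_n$, and hence $t_ns_n \neq 0$.
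Therefore the left annihilators of the sets $\{s_p \mid p \geq n\}$ form a strictly ascending chain.
\end{proof}

Combining this with Theorem \ref{thm_ann}, we obtain the following result.

\begin{thm}\label{thm_field}
Let $R$ be a semiprimary right self-injective algebra with central residue division algebras, which satisfies {\rm (a)} or {\rm (b)} in Theorem \ref{thm_ann}.
If some infinite algebraic field extension of $K$ embeds in every residue division algebra, then $R$ is quasi-Frobenius.
\end{thm}

\begin{proof}[Proof of Corollary \ref{cor_alg}]
Put $D:=R/J$, and suppose that $R$ is not quasi-Frobenius.
If $D$ is finite dimensional over $K$, then so is every simple $(D,D)$-bimodule.
Then $R$ is finite dimensional by Proposition \ref{prop_layer} (1), a contradiction.

So $D$ is infinite dimensional.
Let $L$ be a maximal subfield of $D$.
It is its own centralizer.
If $[L:K]$ were finite, then the double centralizer theorem would give $[D:K]=[L:K]^2$.
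Hence $L$ is an infinite algebraic extension of $K$, which contradicts Theorem \ref{thm_field}.
\end{proof}

A division algebra $D$ is called \emph{existentially closed} if every finite system of noncommutative polynomial equations with coefficients in $D$ which has a solution in some division algebra containing $D$ has a solution in $D$ \cite[Section 6.5]{Co}.
We use Cohn's theorem that the coproduct of two division algebras over a common division subalgebra embeds in a division algebra \cite[Section 5.3]{Co}.

\begin{proof}[Proof of Corollary \ref{cor_ec}]
Let $D$ be an existentially closed division algebra.
If $a \in D \setminus K$, then $a$ does not commute with $t$ in the coproduct of $D$ and $K(t)$ over $K$.
So the equation $(ax-xa)y=1$ has a solution in an extension of $D$, and hence in $D$.
Thus $D$ is central.

By the Artin--Schreier theorem, there is a chain $K=F_0 \subsetneq F_1 \subsetneq \cdots$ of finite field extensions.
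Assume that $F_n$ is embedded in $D$, and choose an $F_n$-basis of $F_{n+1}$ containing $1$.
To extend the embedding to $F_{n+1}$ is to find elements of $D$ which commute with a finite generating set of $F_n$ and satisfy the multiplication table of this basis.
This is a finite system of equations, and it has a solution in the coproduct of $D$ and $F_{n+1}$ over $F_n$.
So it has a solution in $D$.

Consequently $\bigcup_n F_n$ embeds in every residue division algebra of $R$, and Theorem \ref{thm_field} applies.
\end{proof}

\begin{exam} \
\begin{enumerate}
\item Let $I$ be an infinite set and $K=\mathbb{Q}(a_i,b_i \mid i \in I)$ a rational function field.
The tensor product $D=\bigotimes_{i \in I}(a_i,b_i)_K$ of generic quaternion algebras is a central algebraic division algebra of dimension $|I|$.
By Corollary \ref{cor_alg}, every local semiprimary right self-injective algebra with residue division algebra $D$ is quasi-Frobenius.
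For uncountable $I$, this is outside the range of \cite{I,Ko,L}.
\item Let $D$ be any division ring with center $\mathbb{Q}$ which contains the field generated by all $2$-power roots of unity.
By Theorem \ref{thm_field}, a local semiprimary right self-injective $\mathbb{Q}$-algebra with residue division algebra $D$ is quasi-Frobenius, provided that its radical is countably generated as a right ideal.
\item Let $R$ be as in Theorem \ref{thm_length}, with no condition on the centers.
Then $\len(R)$ is not an uncountable regular cardinal.
Under the generalized continuum hypothesis, every cardinal $\kappa$ of uncountable cofinality satisfies $u(\kappa) \leq \kappa^{\aleph_0}=\kappa$.
So in that case $\len(R)$ is finite or has countable cofinality.
\end{enumerate}
\end{exam}

\begin{thebibliography}{99}
\bibitem{ANY} P. Ara, W. K. Nicholson and M. F. Yousif, \emph{A look at the Faith conjecture}, Glasgow Math. J. 42 (2000), 391--404.
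\bibitem{Ch} S. U. Chase, \emph{On direct sums and products of modules}, Pacific J. Math. 12 (1962), 847--854.
\bibitem{CH} J. Clark and D. V. Huynh, \emph{When is a self-injective semiperfect ring quasi-Frobenius?}, J. Algebra (1994), 531--542.
\bibitem{Co} P. M. Cohn, \emph{Skew fields: theory of general division rings}, Cambridge University Press, 1995.
\bibitem{F} C. Faith, \emph{Algebra II: ring theory}, Springer-Verlag, 1976.
\bibitem{GSPK} T. Gera, A. Sharma, M. K. Patel and P. Kanwar, \emph{Endochain conditions on modules and $p$-quasi-Frobenius rings}, arXiv:2610.18492.
\bibitem{I} M. C. Iovanov, \emph{Semiprimary selfinjective algebras with at most countable dimensional Jacobson quotient are QF}, arXiv preprint, 2011.
\bibitem{J} N. Jacobson, \emph{Lectures in abstract algebra II: linear algebra}, Van Nostrand, 1953.
\bibitem{Ko} K. Koike, \emph{On selfinjective semiprimary rings}, Comm. Algebra 28 (2000), 4303--4319.
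\bibitem{L} J. Lawrence, \emph{A countable self-injective ring is quasi-Frobenius}, Proc. Amer. Math. Soc. 65 (1977), 217--220.
\bibitem{NY1} W. K. Nicholson and M. F. Yousif, \emph{On perfect simple-injective rings}, Proc. Amer. Math. Soc. 125 (1997), 979--985.
\bibitem{NY2} W. K. Nicholson and M. F. Yousif, \emph{Quasi-Frobenius rings}, Cambridge University Press, 2003.
\bibitem{OA} OpenAI, \emph{A counterexample to Kurosh's division-ring problem}, preprint, September 2026, github.com/openai/math.
\bibitem{Os} B. L. Osofsky, \emph{A generalization of quasi-Frobenius rings}, J. Algebra 4 (1966), 373--387.
\bibitem{PD} S. Peng and G. Dai, \emph{Finite comparison and countable injective hulls}, arXiv:2610.32544.
\bibitem{Sh} S. Shelah, \emph{Advances in cardinal arithmetic}, in: Finite and infinite combinatorics in sets and logic (Banff, 1991), Kluwer, 1993, 355--383.
\end{thebibliography}

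\end{document}
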